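\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Triangularization by small perturbations]{Triangularization by small perturbations: Schur's theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded operator $T$ on a separable complex Banach space has an arbitrarily small nuclear perturbation that leaves invariant a maximal chain of subspaces. The perturbation is a sum of operators of rank at most one whose norms decay at any prescribed rate. On Hilbert space it can be taken in any ideal larger than the finite rank operators. If $T$ is cyclic and its spectrum has zero analytic capacity, then a single small rank-one perturbation suffices, and even produces a complete system of root vectors. This applies to all quasinilpotent operators without invariant subspaces, and the capacity condition is sharp.
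\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Tcaciuc \cite{T20} and M\"uller \cite{M20} proved that every operator on an infinite dimensional complex Banach space acquires an invariant subspace of infinite dimension and codimension after a suitable rank-one perturbation of small norm. We show here that a sequence of rank-one perturbations, with norms decreasing as fast as we please, always puts an operator on a separable space in triangular form.

By Schur's theorem, every complex matrix has a triangular form. In infinite dimensions, an operator is called \emph{triangularizable} if it leaves invariant every member of some maximal chain of closed subspaces. This is the structure theorem that stands behind the Invariant Subspace Problem. For example, Ringrose \cite{Ri62} obtained the triangular form of compact operators from the invariant subspace theorem of Aronszajn and Smith \cite{AS54}, and by Zorn's lemma the problem for Hilbert space is equivalent to asking whether every Hilbert space operator is triangularizable. Operators without invariant subspaces were constructed by Enflo \cite{E87} and by Read \cite{R85}, who also gave a quasinilpotent example \cite{R97}. A Hilbert space example was announced by Anthropic in December 2026; see \cite{MG26} for an account and an extension to $L^p$, and \cite{CCFH26} for a quasinilpotent example. We do not use these constructions, but they leave a basic question: how far from triangularizable can an operator be?

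On Hilbert space, Brown and Pearcy \cite{BP71} showed that a small compact perturbation creates an invariant \emph{half-space}, that is, an invariant subspace of infinite dimension and codimension. It follows from Herrero's work on nest algebras \cite{He84} that a small compact perturbation can also create a triangular form. The study of finite rank perturbations in Banach spaces was begun by Androulakis, Popov, Tcaciuc and Troitsky \cite{APTT09}. Rank-one perturbations with an invariant half-space were found in \cite{PT13} for reflexive spaces and in \cite{T19} in general, and the norm was controlled in all cases in \cite{T20} and \cite{M20}. Iterating these results gives infinite chains of invariant subspaces. It does not give maximal chains, because nothing prevents an infinite dimensional gap from surviving in the limit. Our main result overcomes this difficulty.

\begin{theorem}\label{main}
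Let $X$ be a separable complex Banach space, let $T\in\B(X)$, and let $(\veps_n)$ be a summable sequence of positive numbers. Then there are operators $F_n\in\B(X)$ of rank at most one, with $\norm{F_n}\le\veps_n$, such that $T+\sum_{n=1}^\infty F_n$ is triangularizable. The maximal chain can be chosen to contain any given chain of invariant subspaces of $T$.
\end{theorem}

In particular, the triangularizable operators are norm dense in $\B(X)$. To our knowledge even this is new for general Banach spaces. On Hilbert space the theorem reaches below every Schatten class.

\begin{corollary}\label{ideal}
Let $\mathcal H$ be a separable complex Hilbert space and $\mathcal J$ a two-sided ideal of $\B(\mathcal H)$ containing an operator of infinite rank. For any $T\in\B(\mathcal H)$ and $\veps>0$ there is $K\in\mathcal J$, of trace norm at most $\veps$, such that $T+K$ is triangularizable.
\end{corollary}

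Thus the Kato--Rosenblum theorem, which prevents diagonalization modulo the trace class, has no counterpart for triangularization.

Our second theorem gives a stronger conclusion, with a perturbation of finite rank, when the spectrum is small. Call an operator \emph{complete} if the ranges of its finite rank Riesz projections span a dense subspace. A complete operator is triangularizable, by an increasing sequence of finite dimensional invariant subspaces with dense union.

\begin{theorem}\label{second}
Let $X$ be a complex Banach space, and let $T\in\B(X)$ have spectrum of zero analytic capacity. Suppose that the orbits of $x_1,\dots,x_m$ under $T$ span a dense subspace of $X$. Then the set of $(f_1,\dots,f_m)\in(X^*)^m$ for which $T+\sum_{i=1}^m x_i\otimes f_i$ is complete is a dense $G_\delta$.
\end{theorem}

\begin{corollary}\label{quasi}
Let $T$ be a quasinilpotent operator on an infinite dimensional complex Banach space $X$, with a cyclic vector $x$. For all $f$ in a residual subset of $X^*$, the eigenvectors of $T+x\otimes f$ span a dense subspace of $X$.
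\end{corollary}

So every quasinilpotent counterexample to the Invariant Subspace Problem is an arbitrarily small rank-one perturbation of an operator whose eigenvectors span the space. For arbitrary quasinilpotent operators, earlier work concerns the existence and location of the eigenvalues of $T+x\otimes f$; see \cite{T18} and \cite{BDKMP26}. Completeness has been studied for rank-one perturbations of compact normal operators; see \cite{Ba18} and the references there.

Section \ref{def} fixes the notation and collects the tools. Theorem \ref{main} is proved in Section \ref{mainsection}. The main step is Proposition \ref{split}, which shows that after a small rank-one perturbation a suitable vector splits into finitely many pieces with small local spectra. Theorem \ref{second} is proved in Section \ref{rankone}, by an extremal argument that is independent of Section \ref{mainsection}. In Section \ref{limits} we show that the chain in Theorem \ref{main} cannot in general be countable, and that the capacity condition in Theorem \ref{second} is sharp.

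\section{Definitions and Preliminaries}\label{def}

All spaces are complex and all subspaces are closed. We write $\B(X)$ for the bounded operators on $X$, and $\sigma(T)$ and $\rho(T)$ for the spectrum and the resolvent set of $T$. For $x\in X$ and $f\in X^*$, the operator $x\otimes f$ is given by $y\mapsto f(y)x$. The closed span of a family $(x_n)$ is denoted by $[x_n]$. Note that $T^*$ has no eigenvalues if and only if $\lambda-T$ has dense range for every $\lambda\in\C$.

\begin{definition}
A \emph{chain} is a family of subspaces totally ordered by inclusion. A \emph{gap} of a chain is a pair $M\subsetneq N$ of its members with no member strictly between them, and the \emph{dimension} of the gap is $\dim N/M$. A pair of subspaces $M\subseteq N$ \emph{crosses} a set $U\subseteq X$ if $M\cap U=\emptyset$ and $N\cap U\ne\emptyset$.
\end{definition}

A chain has at most one gap that crosses a given set. By Zorn's lemma, every chain of $T$-invariant subspaces is contained in a chain $\Ch$ that is maximal among chains of $T$-invariant subspaces; we call $\Ch$ \emph{$T$-maximal}. Such a chain contains $\{0\}$ and $X$, and is closed under intersections and closed spans. If $M\subsetneq N$ is one of its gaps, the operator induced by $T$ on $N/M$ has no non-trivial invariant subspace.

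If all gaps of a $T$-maximal chain $\Ch$ have dimension one, then $\Ch$ is maximal among all chains. Indeed, suppose that a subspace $Y$ is comparable with every member of $\Ch$. The largest member contained in $Y$ and the smallest member containing $Y$ either coincide or form a gap, so $Y$ equals one of them.

We shall perturb operators inside a gap by means of the following observation.

\begin{remark}\label{lift}
Let $M\subseteq N$ be subspaces of $X$ and let $F'=\bar u\otimes\varphi\in\B(N/M)$. Choose a representative $u\in N$ of $\bar u$ with $\norm u\le2\norm{\bar u}$. Regard $\varphi$ as a functional on $N$ and extend it to $f\in X^*$ with the same norm. Then $F=u\otimes f$ induces $F'$ on $N/M$, and $\norm F\le2\norm{F'}$. Every subspace that is contained in $M$ or contains $N$ is invariant for $F$. We call $F$ a \emph{lift} of $F'$.
\end{remark}

The next four lemmas are versions of classical results, and we include their short proofs. The first is the argument of Aronszajn and Smith \cite{AS54}, in the spirit of Halmos \cite{Ha68}.

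\begin{lemma}\label{AS}
Let $A\in\B(X)$, $v\in X$, $c\in\C$ and $r>0$, and suppose that $\norm{(A-c)^nv}\le Cr^n$ for all $n\ge0$. Then there is $G\in\B(X)$ of rank at most one, with $\norm G\le2r$, such that $v$ lies in a finite dimensional invariant subspace of $A+G$.
\end{lemma}

\begin{proof}
We may take $c=0$. Put $E_0=\{0\}$, $E_n=[A^kv]_{0\le k<n}$ and $d_n=\dist(A^nv,E_n)$, so that $d_n\le Cr^n$. If some $d_n$ is zero, then $E_n$ is invariant and contains $v$, and we take $G=0$. Otherwise there is $n$ with $d_{n+1}\le2rd_n$. Choose $\varphi\in X^*$ vanishing on $E_n$, with $\varphi(A^nv)=1$ and $\norm\varphi=1/d_n$. Choose $z\in A^{n+1}v+E_{n+1}$ with $\norm z=d_{n+1}$. Then $G=-z\otimes\varphi$ has norm at most $2r$, and $A+G$ leaves $E_{n+1}$ invariant.
\end{proof}

The second is a case of the abstract Mittag-Leffler theorem.

\begin{lemma}\label{ML}
If $S_1,S_2,\dots\in\B(X)$ commute and have dense ranges, then $\bigcap_jS_jX$ is dense in $X$.
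\end{lemma}

\begin{proof}
Given $u_0\in X$ and $\eta>0$, choose $u_1,u_2,\dots$ successively so that $\norm{P(S_nu_n-u_{n-1})}\le2^{-n}\eta$ whenever $P$ is a product of some of $S_1,\dots,S_{n-1}$ with distinct indices, including the empty product. Then $S_1\cdots S_nu_n$ converges to a vector $x$ with $\norm{x-u_0}\le\eta$. The same sequence with the factor $S_j$ omitted converges to a vector $h_j$, and $S_jh_j=x$.
\end{proof}

The third is a weak form of Ball's plank theorem \cite{B91}.

\begin{lemma}\label{plank}
Let $(h_j)_{j\ge1}$ be non-zero vectors in $X$ and let $\eta>0$. There is $f\in X^*$ with $\norm f\le\eta$ such that
$$
|1-f(h_j)|\ge\frac{\eta}{4j^4}\norm{h_j}\qquad\text{for all }j.
$$
\end{lemma}

\begin{proof}
Choose norm one functionals $\varphi_j$ with $\varphi_j(h_j)=\norm{h_j}$, and independent random variables $t_j$ uniformly distributed on $[-1,1]$. The functional $f=\frac\eta2\sum_jj^{-2}t_j\varphi_j$ has norm at most $\eta$. When the other variables are fixed, the $j$-th inequality can fail only for $t_j$ in an interval of length $j^{-2}$. Hence some inequality fails with probability at most $\frac12\sum_jj^{-2}<1$.
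\end{proof}

The fourth replaces integration along a segment by a rapidly convergent sum of point evaluations. Series of this kind go back to Wolff \cite{W21} and Denjoy \cite{D24}.

\begin{lemma}\label{wolff}
Let $e\subset\C$ be an oriented segment of length $\delta$, and let $D$ be the closed disc of radius $\delta$ centered at its midpoint. There are $\lambda_j\in D$ and $a_j\in\C$ such that $\sum_{j\ge1}j^4|a_j|<\infty$ and
$$
\frac1{2\pi i}\int_ep(z)\,dz=\sum_{j=1}^\infty a_jp(\lambda_j)\qquad\text{for every polynomial }p.
$$
\end{lemma}

\begin{proof}
We may assume that $D$ is the closed unit disc. Denote the left side by $L_0(p)$, so that $|L_0(z^k)|\le2^{-k}$. Put $n_0=0$ and $n_\ell=2^\ell$ for $\ell\ge1$, and put $\rho_\ell=e^{-1/(\ell+2)}$ for $\ell\ge0$. We construct linear functionals $L_\ell$ on the polynomials and constants $C_\ell$ such that
\begin{equation}\label{induct}
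L_\ell(z^k)=0\quad(k<n_\ell),\qquad |L_\ell(z^k)|\le C_\ell\rho_\ell^k\quad(k\ge0).
\end{equation}
For $\ell=0$ this holds with $C_0=1$. Given $L_\ell$, write $n=n_{\ell+1}$, let $\Lambda_\ell$ be the set of roots of $\lambda^n=\rho_{\ell+1}^n$, and define
$$
a_\lambda=\frac1n\sum_{k=0}^{n-1}L_\ell(z^k)\lambda^{-k}\quad(\lambda\in\Lambda_\ell),\qquad
L_{\ell+1}(p)=L_\ell(p)-\sum_{\lambda\in\Lambda_\ell}a_\lambda p(\lambda).
$$
By orthogonality of the roots of unity, $L_{\ell+1}(z^k)=0$ for $k<n$. By \eqref{induct},
$$
\sum_{\lambda\in\Lambda_\ell}|a_\lambda|\le C_\ell\sum_{k=n_\ell}^{n-1}\Bigl(\frac{\rho_\ell}{\rho_{\ell+1}}\Bigr)^k\le C_\ell\theta_\ell,
\quad\text{where }\theta_\ell=2^{\ell+1}\exp\Bigl(\frac{-n_\ell}{(\ell+2)(\ell+3)}\Bigr).
$$
Thus \eqref{induct} holds for $\ell+1$ with $C_{\ell+1}=C_\ell(1+\theta_\ell)$. Since $\sum_\ell2^{4\ell}\theta_\ell<\infty$, the constants $C_\ell$ are bounded.

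List the points of $\Lambda_0,\Lambda_1,\dots$ in this order. Those of $\Lambda_\ell$ receive indices less than $2^{\ell+2}$, so $\sum_jj^4|a_j|<\infty$. The required identity holds because $L_\ell(p)=0$ for all large $\ell$.
\end{proof}

\section{Triangularizable perturbations with small norm}\label{mainsection}

We begin by splitting a vector into pieces with small local spectra. One would like to integrate the resolvent around the squares of a fine grid, but the grid may run through the spectrum. Lemma \ref{wolff} reduces the problem to countably many points, and a single rank-one perturbation controls the local resolvent at all of them.

The vectors $(\lambda-T)^{-1}x$ are the basic tool of \cite{APTT09}, \cite{PT13} and \cite{T20}. The use of discrete representing measures is familiar from the work that began with S.~Brown \cite{Br78}. Vectors satisfying local polynomial bounds were recently constructed, for trace class perturbations of normal operators, by Guo, Jiang, Wang and Zhu \cite{GJWZ26}.

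\begin{proposition}\label{split}
Let $T\in\B(X)$ be such that $T^*$ has no eigenvalues. Let $U\subseteq X\setminus\{0\}$ be open and non-empty, and let $\veps,r>0$. Then there are $F\in\B(X)$ of rank at most one with $\norm F\le\veps$, vectors $x_1,\dots,x_m\in X$, scalars $c_1,\dots,c_m$, and a constant $C$ such that $x_1+\dots+x_m\in U$ and
$$
\norm{(T+F-c_i)^nx_i}\le Cr^n\qquad(1\le i\le m,\ n\ge0).
$$
\end{proposition}

\begin{proof}
Put $\delta=r/2$, and let $L>\norm T+\veps+\delta$ be an integer multiple of $\delta$. Divide the square $[-L,L]^2\subset\C$ into squares of side $\delta$, and let $\Gamma$ be the boundary of the large square. Orient each edge of the grid, those on $\Gamma$ counterclockwise. For each edge $e$, Lemma \ref{wolff} provides a disc $D_e$, points $\lambda_{e,j}\in D_e$ and coefficients $a_{e,j}$.

By Lemma \ref{ML} there is $x\in U$ in the range of every $\lambda_{e,j}-T$. Choose $h_{e,j}$ with $(\lambda_{e,j}-T)h_{e,j}=x$; these vectors are non-zero because $x\ne0$. If the grid has $q$ edges, we can arrange them in one sequence in which $h_{e,j}$ has index at most $qj$. Lemma \ref{plank} then gives $f\in X^*$, with $\norm f\le\veps/\norm x$, and a constant $C_1$ such that
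$$
y_{e,j}:=\frac{h_{e,j}}{1-f(h_{e,j})}\qquad\text{is defined and satisfies}\qquad\norm{y_{e,j}}\le C_1j^4.
$$
Put $F=x\otimes f$ and $A=T+F$. Since $(\lambda_{e,j}-A)h_{e,j}=(1-f(h_{e,j}))x$, we have
\begin{equation}\label{res}
(\lambda_{e,j}-A)y_{e,j}=x.
\end{equation}

The series $z_e=\sum_ja_{e,j}y_{e,j}$ converge absolutely. For each square $Q$ of the grid define
$$
x_Q=\sum_{e\subset\partial Q}\pm z_e,
$$
where the sign is $+$ exactly when $e$ is oriented counterclockwise around $Q$. We show that these are the required vectors.

First, the interior edges cancel, so $\sum_Qx_Q=\sum_{e\subset\Gamma}z_e$. If $e\subset\Gamma$, then $D_e$ lies in $\{|\lambda|>\norm A\}$. Hence $y_{e,j}=(\lambda_{e,j}-A)^{-1}x$ by \eqref{res}, and $(\lambda-A)^{-1}x$ is the uniform limit on $D_e$ of its Taylor polynomials at the center. Lemma \ref{wolff} gives $z_e=\frac1{2\pi i}\int_e(\lambda-A)^{-1}x\,d\lambda$. Therefore
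$$
\sum_Qx_Q=\frac1{2\pi i}\int_\Gamma(\lambda-A)^{-1}x\,d\lambda=x\in U.
$$

Next, fix a square $Q$, with center $c$. Collect the four series defining $x_Q$ into one, written as $x_Q=\sum_kb_ky_k$, and denote the corresponding points by $\lambda_k$. Then $\sum_k|b_k|(1+\norm{y_k})<\infty$ and $|\lambda_k-c|\le3\delta/2<r$. By Cauchy's theorem,
\begin{equation}\label{annih}
\sum_kb_kp(\lambda_k)=\frac1{2\pi i}\int_{\partial Q}p(z)\,dz=0\qquad\text{for every polynomial }p.
\end{equation}
By \eqref{res} we have $(A-c)y_k=(\lambda_k-c)y_k-x$. Apply $A-c$ repeatedly to $x_Q$. At each step the multiple of $x$ vanishes by \eqref{annih}, so
$$
(A-c)^nx_Q=\sum_kb_k(\lambda_k-c)^ny_k\qquad(n\ge0).
$$
Thus $\norm{(A-c)^nx_Q}\le r^n\sum_k|b_k|\norm{y_k}$. There are finitely many squares, so the proof is complete.
\end{proof}

The number of pieces grows as $r\to0$, and we cannot afford a further perturbation for each of them. The next proof shows that only one piece matters.

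\begin{proposition}\label{step}
Let $T\in\B(X)$ be such that $T^*$ has no eigenvalues. Let $U\subseteq X\setminus\{0\}$ be open and non-empty, and let $\veps>0$. Then there are $F,G\in\B(X)$, each of rank at most one and norm at most $\veps$, and a pair $M\subset N$ of invariant subspaces of $T+F+G$ that crosses $U$ and satisfies $\dim N/M=1$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{split} with $r=\veps/4$, and put $A=T+F$. Consider the $A$-invariant subspaces
$$
M_0=\{0\},\qquad M_i=[A^nx_k:\ n\ge0,\ 1\le k\le i]\quad(1\le i\le m).
$$
Since $M_0$ misses $U$ and $M_m$ meets $U$, some pair $M_{i-1}\subset M_i$ crosses $U$. As $U$ is open, it contains a vector $v=y+p(A)x_i$ with $y\in M_{i-1}$ and $p$ a polynomial. Let $\bar A$ and $\bar v$ be the operator and the vector induced on $X/M_{i-1}$. Then
$$
\norm{(\bar A-c_i)^n\bar v}\le\norm{p(A)}\,\norm{(A-c_i)^nx_i}\le C\norm{p(A)}r^n\qquad(n\ge0).
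$$
By Lemma \ref{AS}, there is an operator $G'$ on $X/M_{i-1}$, of rank at most one and norm at most $2r$, such that $\bar v$ lies in a finite dimensional invariant subspace $E$ of $\bar A+G'$. Let $G$ be a lift of $G'$, so that $\norm G\le4r=\veps$.

Triangularize $\bar A+G'$ on $E$ and take preimages in $X$. This gives invariant subspaces
$$
M_{i-1}=N_0\subset N_1\subset\dots\subset N_s
$$
of $A+G$, with one-dimensional successive quotients and with $v\in N_s$. Since $N_0$ misses $U$ and $N_s$ meets $U$, two consecutive members form the required pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(U_k)_{k\ge1}$ be a countable base for the topology of $X$. Put $T_1=T$, and let $\Ch_1$ be a $T$-maximal chain containing the given chain. We construct operators $T_{k+1}=T_k+F_{2k-1}+F_{2k}$ and $T_{k+1}$-maximal chains $\Ch_{k+1}\supseteq\Ch_k$ with the following property:
\begin{itemize}
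\item[$(*)$] if a gap of $\Ch_k$ crosses $U_k$, then a one-dimensional gap of $\Ch_{k+1}$ crosses $U_k$.
\end{itemize}

If no gap of $\Ch_k$ crosses $U_k$, or if the gap that does so has dimension one, put $F_{2k-1}=F_{2k}=0$ and $\Ch_{k+1}=\Ch_k$.

Otherwise, let $M\subset N$ be the gap that crosses $U_k$, so that $\dim N/M>1$. The operator $S$ induced by $T_k$ on $N/M$ has no non-trivial invariant subspace. Hence $S^*$ has no eigenvalues, since the kernel of an eigenvector would be such a subspace. The image $U$ of $U_k\cap N$ in $N/M$ is open and non-empty, and it does not contain $0$. Apply Proposition \ref{step} to $S$ and $U$ with $\veps=\frac12\min\{\veps_{2k-1},\veps_{2k}\}$, and let $F_{2k-1}$ and $F_{2k}$ be lifts of the two resulting operators. They satisfy the required norm bounds.

Every member of $\Ch_k$ is contained in $M$ or contains $N$, so it is invariant for $T_{k+1}$ by Remark \ref{lift}. The preimages in $N$ of the two subspaces given by Proposition \ref{step} are also invariant for $T_{k+1}$. They lie between $M$ and $N$, their quotient is one-dimensional, and they form a pair that crosses $U_k$. Let $\Ch_{k+1}$ be a $T_{k+1}$-maximal chain containing them and $\Ch_k$. Then $(*)$ holds.

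The operators $T_k$ converge in norm to $A=T+\sum_nF_n$. A member of $\Ch_k$ is invariant for $T_l$ for every $l\ge k$, and hence for $A$. Let $\Ch$ be an $A$-maximal chain containing $\bigcup_k\Ch_k$. It remains to show that every gap $Y\subset Z$ of $\Ch$ has dimension one.

Choose $k$ such that $U_k$ contains a point of $Z\setminus Y$ and is disjoint from $Y$. Every member of $\Ch$ is contained in $Y$ or contains $Z$. Therefore the largest member of $\Ch_k$ contained in $Y$ and the smallest member of $\Ch_k$ containing $Z$ form a gap of $\Ch_k$, and this gap crosses $U_k$. By $(*)$, there are $M\subset N$ in $\Ch$ that cross $U_k$ and satisfy $\dim N/M=1$. Since $M$ misses $U_k$, it does not contain $Z$, so $M\subseteq Y$. Since $N$ meets $U_k$, it is not contained in $Y$, so $Z\subseteq N$. Hence $\dim Z/Y=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ideal}]
The ideal $\mathcal J$ contains a compact operator of infinite rank. Let $\delta_1\ge\delta_2\ge\dots>0$ be its singular values. Apply Theorem \ref{main} with $\veps_n=2^{-n}\veps\delta_n/\delta_1$, and put $K=\sum_nF_n$. The trace norm of $K$ is at most $\veps$. The $n$-th singular value of $K$ is at most $\sum_{k\ge n}\veps_k\le\veps\delta_n/\delta_1$, so $K\in\mathcal J$.
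\end{proof}

\section{Complete rank-one perturbations}\label{rankone}

Let $E\subset\C$ be compact, and let $\Omega$ be the component of its complement in the Riemann sphere that contains $\infty$. For $u$ analytic on $\Omega$, write $u'(\infty)=\lim_{\lambda\to\infty}\lambda(u(\lambda)-u(\infty))$. The \emph{analytic capacity} of $E$ is
$$
\gamma(E)=\sup\{|u'(\infty)|:\ u\text{ analytic on }\Omega,\ |u|\le1,\ u(\infty)=0\}.
$$
We use the following standard facts (see \cite[Chapter I]{G72}). The function $\gamma$ is monotone, and continuous along decreasing sequences of compact sets. One has $\gamma(E)=0$ if and only if every bounded analytic function on $\C\setminus E$ is constant, and in that case $\C\setminus E$ is connected. Compact sets of zero length have zero analytic capacity.

For $A\in\B(X)$, let $\R(A)$ be the closed span of the ranges of those Riesz projections, at isolated points of $\sigma(A)$, that have finite rank. It is an invariant subspace of $A$, and $A$ is complete when $\R(A)=X$.

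Fix $T\in\B(X)$ and $x\in X$. For $\lambda\in\rho(T)$ and $f\in X^*$, put
$$
h(\lambda)=(\lambda-T)^{-1}x,\qquad\Delta_f(\lambda)=1-f(h(\lambda)).
$$
If $A=T+x\otimes f$ and $\Delta_f(\lambda)\ne0$, then $\lambda\in\rho(A)$ and
\begin{equation}\label{krein}
(\lambda-A)^{-1}=(\lambda-T)^{-1}+\frac{h(\lambda)\otimes\bigl(f\circ(\lambda-T)^{-1}\bigr)}{\Delta_f(\lambda)},\qquad(\lambda-A)^{-1}x=\frac{h(\lambda)}{\Delta_f(\lambda)}.
\end{equation}
Since $\Delta_f(\infty)=1$, the zeros of $\Delta_f$ in the unbounded component of $\rho(T)$ are isolated. By \eqref{krein} they are poles of the resolvent of $A$, with Riesz projections of finite rank. At a simple zero the rank is one.

The following estimate holds for every operator. We choose $f$ by maximizing a logarithmic mean of $|\Delta_f|$. A similar choice, the maximization of a product of linear forms, occurs in proofs of plank theorems such as \cite{O24}.

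\begin{proposition}\label{capacity}
Let $T\in\B(X)$, $x\in X$, $\veps>0$ and $\kappa>\gamma(\sigma(T))$. Then there is $f\in X^*$ with $\norm f\le\veps$ such that
$$
\dist\bigl(x,\R(T+x\otimes f)\bigr)\le\frac{2\kappa}{\veps}.
$$
\end{proposition}

\begin{proof}
Let $E$ be a compact neighborhood of $\sigma(T)$ with $\gamma(E)<\kappa$. Let $\Omega$ and $\Omega_0$ be the components containing $\infty$ of the complements of $E$ and $\sigma(T)$ in the sphere, and put $\Gamma=\partial\Omega$. Then $\overline\Omega\subset\Omega_0$.

We first find a probability measure $\mu$ on $\Gamma$ such that
\begin{equation}\label{measure}
\int u\,d\mu=u(\infty)+\frac{u'(\infty)}{2\kappa}\qquad\text{for all }u\text{ analytic on }\Omega_0.
\end{equation}
Suppose that $u(\infty)=0$ and $s>\max_\Gamma\re u$. By the maximum principle $\re u<s$ on $\Omega$, so $s>0$ and $|u/(2s-u)|\le1$ on $\Omega$. Hence $|u'(\infty)|\le2s\kappa$. It follows that, for every $u$ analytic on $\Omega_0$,
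$$
\re\Bigl(u(\infty)+\frac{u'(\infty)}{2\kappa}\Bigr)\le\max_\Gamma\re u.
$$
The left side therefore defines a real linear functional of $\re u|_\Gamma$, dominated by the maximum over $\Gamma$. By the Hahn--Banach and Riesz theorems it is represented by a probability measure $\mu$. Applying this to $u$ and $iu$ gives \eqref{measure}.

Define $\Phi:X^*\to[-\infty,\infty)$ by
$$
\Phi(f)=\int\log|\Delta_f|\,d\mu.
$$
The set $h(\Gamma)$ is norm compact, so $f\mapsto\Delta_f|_\Gamma$ is $w^*$-to-norm continuous on bounded sets. Thus $\Phi$ is $w^*$-upper semicontinuous on the ball $\{\norm f\le\veps\}$. Let $f$ be a point where it attains its maximum over this ball. Then $\Phi(f)\ge\Phi(0)=0$, so $\Phi(f)$ is finite.

We claim that
\begin{equation}\label{growth}
\Phi(k)\le\Phi(f)+\log R\qquad\text{whenever }R\ge1\text{ and }\norm k\le R\veps.
\end{equation}
Indeed, $\psi(\zeta)=\int\log|\zeta-k(h(\lambda))|\,d\mu(\lambda)$ is subharmonic on $\C$. For $|\zeta|=R$ we have $\psi(\zeta)=\log R+\Phi(k/\zeta)\le\log R+\Phi(f)$. Since $\Phi(k)=\psi(1)$, the claim follows from the maximum principle.

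Now put $A=T+x\otimes f$, and let $g\in X^*$ vanish on $\R(A)$ and satisfy $\norm g\le1$. Consider
$$
u(\lambda)=g\bigl((\lambda-A)^{-1}x\bigr)=\frac{g(h(\lambda))}{\Delta_f(\lambda)}.
$$
At a zero of $\Delta_f$ in $\Omega_0$, the principal part of the resolvent of $A$ takes its values in the range of the corresponding Riesz projection, which is annihilated by $g$. So $u$ extends analytically to all of $\Omega_0$, with $u(\infty)=0$ and $u'(\infty)=g(x)$. For $t>0$ we have $\Delta_{f-tg}=(1+tu)\Delta_f$, and \eqref{growth} gives
$$
\int\log|1+tu|\,d\mu=\Phi(f-tg)-\Phi(f)\le\log\Bigl(1+\frac t\veps\Bigr).
$$
Divide by $t$ and let $t\to0$. As $u$ is bounded on $\Gamma$, we obtain $\re\int u\,d\mu\le1/\veps$. By \eqref{measure}, this says that $\re g(x)\le2\kappa/\veps$. Taking the supremum over $g$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $A=T+\sum_ix_i\otimes f_i$. We first note that $\gamma(\sigma(A))=0$. The set $\sigma(A)\setminus\sigma(T)$ is the zero set of
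$$
\det\bigl(\delta_{ij}-f_i((\lambda-T)^{-1}x_j)\bigr).
$$
This function is analytic on the connected set $\rho(T)$ and tends to $1$ at infinity, so its zeros are isolated in $\rho(T)$. A bounded analytic function on the complement of $\sigma(T)\cup\sigma(A)$ therefore extends to $\rho(T)$, and is constant.

For $1\le i\le m$ and $k\ge1$, let $O_{i,k}$ be the set of $(f_1,\dots,f_m)$ for which $\dist(x_i,\R(A))<1/k$. This set is dense, by Proposition \ref{capacity} applied to $A$ and $x_i$, since both $\veps$ and $\kappa/\veps$ may be taken arbitrarily small.

The set $O_{i,k}$ is also open. At a point of it there are a finite rank Riesz projection $P$ of $A$, associated with a finite set of isolated points, and a vector $y$ such that $\norm{x_i-Py}<1/k$. For $A'$ near $A$, the Riesz projection $P'$ of $A'$ defined by the same contour is near $P$. So $P'$ has finite rank, its range lies in $\R(A')$, and $\norm{x_i-P'y}<1/k$.

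By Baire's theorem, $\bigcap_{i,k}O_{i,k}$ is a dense $G_\delta$. It consists of the tuples for which $\R(A)$ contains $x_1,\dots,x_m$. For such a tuple, $\R(A)$ is invariant for both $A$ and $A-T$, hence for $T$, and so $\R(A)=X$. Conversely, if $\R(A)=X$ then the tuple lies in every $O_{i,k}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quasi}]
For $k\ge1$, the set of $f$ such that $\Delta_f$ has no multiple zero in $\{|\lambda|\ge1/k\}$ is open. It is also dense, because $\Delta_{tf}$ can have a multiple zero only if $1/t$ is one of the countably many critical values of $f\circ h$. Together with Theorem \ref{second}, this shows that for a residual set of $f$ the operator $A=T+x\otimes f$ is complete and all zeros of $\Delta_f$ are simple. The Riesz projections at these zeros have rank one. The only other point of $\sigma(A)$ is $0$, and it does not contribute to $\R(A)$ because $A$ is not Fredholm. Hence $X$ is spanned by eigenvectors of $A$.
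\end{proof}

\begin{remark}
If $T$ has no eigenvalues, the rank in Theorem \ref{second} is optimal: whenever $F$ has finite rank and $A=T+F$ is complete, the $T$-invariant subspace $Y$ generated by the range of $F$ is all of $X$. Indeed, let $\lambda$ be a point at which $A$ has a finite rank Riesz projection. Then $\lambda-T$ is injective and Fredholm of index zero, so $\lambda\in\rho(T)$. If $(\lambda-A)^nv=0$, then $(\lambda-T)^nv\in Y$. Since $\rho(T)$ is connected, $Y$ is invariant for $(\lambda-T)^{-1}$, and so $v\in Y$.
\end{remark}

\section{Sharpness}\label{limits}

The chain in Theorem \ref{main} cannot in general be countable. The proof uses a trace argument familiar from Voiculescu's theory of normed ideal perturbations \cite{V79}.

\begin{proposition}
Let $T$ be multiplication by the variable on $L^2[0,1]$, and let $K$ be of trace class. Every maximal chain of subspaces that is invariant for $T+K$ is uncountable. In particular, $T+K$ is not complete.
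\end{proposition}

\begin{proof}
The operator $Hu(t)=\mathrm{p.v.}\int_0^1u(s)(t-s)^{-1}\,ds$ is bounded on $L^2[0,1]$, and $[T,H]$ is the orthogonal projection onto the constants. Identify the members of the chain with their orthogonal projections $P$. Since $T$ is self-adjoint and $(1-P)(T+K)P=0$, we have
$$
[P,T]=(1-P)KP-PK^*(1-P).
$$
So $[P,T]$ is of trace class, and it depends continuously in trace norm on $P$ for the strong operator topology. Hence
$$
\tau(P)=\re\bigl(\tr(P[T,H])-\tr([P,T]H)\bigr)
$$
is continuous on the chain, with $\tau(0)=0$ and $\tau(1)=1$. For a finite rank operator $P$ the two traces are equal, so by linearity $\tau$ takes the same value at both ends of each gap.

Given $0<s<1$, let $P$ be the infimum of the members with $\tau\ge s$. Then $\tau(P)\ge s$, while $\tau<s$ on all smaller members. Thus $P$ is not the upper end of a gap, so it is the supremum of the smaller members, and $\tau(P)=s$. Therefore $\tau$ takes uncountably many values.
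\end{proof}

Among compact sets with connected complement, the conclusion of Theorem \ref{second} characterizes those of zero analytic capacity.

\begin{proposition}
Let $E\subset\C$ be a compact set with connected complement and $\gamma(E)>0$. Then there is a Banach space operator $T$, with $\sigma(T)\subseteq E$ and with a cyclic vector $x$, such that $T+x\otimes f$ is not complete for any $f$ with $\norm f<1$.
\end{proposition}

\begin{proof}
Suppose first that $E$ contains a closed disc with center $c$ and radius $r$. Take $T=c+rS$, where $S$ is the unilateral shift on $\ell_2$. For any finite rank perturbation $A$ of $T$, the operator $c-A$ is Fredholm of index $-1$. Its range is then a proper closed subspace containing $\R(A)$.

Suppose now that $E$ has empty interior. Let $Z$ be the space of bounded analytic functions on $\C\setminus E$ that vanish at infinity, with the supremum norm. Define $S\in\B(Z)$ by $(Sw)(\lambda)=\lambda w(\lambda)-w'(\infty)$. For $\zeta\notin E$ the operator $\zeta-S$ is invertible, with
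$$
\bigl((\zeta-S)^{-1}w\bigr)(\lambda)=\frac{w(\lambda)-w(\zeta)}{\zeta-\lambda}.
$$
Define $x\in Z^*$ by $x(w)=w'(\infty)$. It is non-zero because $\gamma(E)>0$, and $(\zeta-S^*)^{-1}x$ is evaluation at $\zeta$. Let $T$ be the restriction of $S^*$ to $X=[S^{*n}x]_{n\ge0}$. Since $\C\setminus E$ is connected, we have $\sigma(T)\subseteq E$, and $\norm{(\zeta-T)^{-1}x}\le1$ for $\zeta\notin E$.

Let $\norm f<1$ and $A=T+x\otimes f$. By \eqref{krein}, $\norm{(\zeta-A)^{-1}x}\le(1-\norm f)^{-1}$ on the dense set $\C\setminus E$, and hence on all of $\rho(A)$. Integrating over small circles, we see that the Riesz projection at any isolated point of $\sigma(A)$ would annihilate $x$. But $x$ is cyclic for $A$, so that projection would be zero. Thus $\R(A)=\{0\}$.
\end{proof}

\begin{remark}
We do not know whether the perturbation in Theorem \ref{main} can always be taken of finite rank, or of rank one when $T$ is cyclic. On Hilbert space, Corollary \ref{ideal} leaves the finite rank operators as the only non-zero ideal for which the question is undecided.
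\end{remark}

\end{document}
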